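\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\dfn[1]{\textit{\textbf{#1}}}
\newcommand\st{\,;\;}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\one{\mathbf 1}
\newcommand\sX{\mathfrak X}
\newcommand\sY{\mathfrak Y}
\newcommand\cN{\mathcal N}
\newcommand\sC{\mathsf C}
\newcommand\sM{\mathsf M}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A Note on Number Rigidity for\\
Stationary Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal point process with a Hermitian kernel can be number rigid
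only if the kernel is a projection. We show that the converse fails for
translation-invariant kernels, in every dimension. Every bounded set of
positive measure in $\R^d$ contains a compact set of nearly the same measure
whose Fourier projection gives an insertion- and deletion-tolerant process.
There are similar examples on $\Z^d$. The proof uses basis-independent
estimates in the discrete case, which Goldman's transference principle
carries to $\R^d$.
\end{abstract}

We construct stationary determinantal point processes on $\R^d$ and on
$\Z^d$, for every $d\ge1$, that have projection kernels but are not number
rigid. Number rigidity, introduced by Ghosh and Peres \cite{GP}, means that
the configuration outside any bounded set determines the number of points
inside. In our examples on $\R^d$, the conditional law inside is instead
equivalent to that of a Poisson process. One such example comes from deleting
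an open set of arbitrarily small measure from the interval of frequencies
that defines the sine process.

Lyons and Steif \cite{LS} asked whether all nontrivial stationary
determinantal processes on $\Z^d$ are insertion and deletion tolerant. Ghosh
\cite{Ghosh} answered no, by proving that the discrete sine process is rigid,
as is the continuous one. Bufetov, Dabrowski, and Qiu \cite{BDQ} proved
rigidity for a larger class of one-dimensional Fourier projections. Ghosh and
Krishnapur \cite{GK} showed that the kernel of a rigid determinantal process
must be a projection. This left the question whether, among
translation-invariant kernels, that necessary condition is also sufficient.
The condition is equivalent there to hyperuniformity: the variance of the
number of points in a large cube is of smaller order than its volume.

Tolerant processes with projection kernels were known in the hyperbolic
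plane, by Holroyd and Soo \cite{HS} and by Bufetov and Qiu \cite{BQ}, but
those are not hyperuniform. In Euclidean space, Lachi\`eze-Rey \cite{LR}
determined when the number of points can be recovered from \emph{linear}
statistics of the outside. Failure of linear recovery does not rule out
rigidity, as the perturbed lattices of Peres and Sly \cite{PS} show. To our
knowledge, no nontrivial Fourier projection on $\R^d$ or $\Z^d$ had been
shown to give a nonrigid process, in any dimension.

We follow the method of Lyons's proof of tail triviality \cite{L:tail}. The
counts in the cells of a partition are transferred to a discrete
determinantal measure, and the partition is then refined. Our kernels are
built in the manner of Riesz products, by adding oscillations of amplitude
$\alpha_k$ to the Fourier transform. Each oscillation makes progress of order
$\alpha_k^2$ toward a projection, but costs only $\alpha_k^4$ in a Hellinger
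integral. We take $\sum\alpha_k^2=\infty$ and $\sum\alpha_k^4<\infty$.

\section{Transference and Tolerance}\label{s.transfer}

We first fix notation; background is in \cite{L:ICM}. We write $|A|$ for
Lebesgue measure or, for a finite set, cardinality. For an operator $K$, its
compression to a set $A$ is $K_A$, and $\|K\|_1$, $\|K\|_2$ are its trace and
Hilbert--Schmidt norms.

A \dfn{symbol} is a Borel function $f\colon\R^d\to[0,1]$ with bounded support
and $\rho(f):=\int f>0$. It is \dfn{strict} if $\sup f<1$, and then we put
$b(f):=(1-\sup f)^{-1}$. The kernel
\[
 K^f(x,x'):=\int f(\theta)\,e^{2\pi i(x-x')\cdot\theta}\,d\theta
\]
defines a locally trace-class positive contraction on $L^2(\R^d)$, and hence
a stationary determinantal process $\sX$ of intensity $\rho(f)$. Its law
$\bP^f$ is a measure on the space $\cN$ of locally finite configurations. The
operator $K^f$ is a projection iff $f=\one_S$ a.e.\ for some $S$, in which
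case we write $\bP^S$.

Define two measures on $\R^d\times\cN$ by
\[
 \sC(\,\cdot\,):=\bE\sum_{x\in\sX}\one\{(x,\sX\setminus\{x\})\in\cdot\,\},
 \qquad
 \sM(dx,d\xi):=\rho(f)\,dx\,\bP^f(d\xi).
\]
Thus $\sC(dx,d\xi)=\rho(f)\,dx\,\bP^f_x(d\xi)$, where the \dfn{reduced Palm
measures} $\bP^f_x$ are translates of one another. Call $\bP^f$
\dfn{tolerant} if $\sC$ and $\sM$ are equivalent.

This implies insertion and deletion tolerance in the sense of \cite{HS}.
Indeed, let $\bP^f(\mathcal A)=0$. Since $\sC\ll\sM$, a.s.\ no point
$x\in\sX$ has $\sX\setminus\{x\}\in\mathcal A$. Since $\sM\ll\sC$, a.s.\ we
have $\sX\cup\{x\}\notin\mathcal A$ for a.e.\ $x$.

Tolerance also identifies the null sets of the conditional laws. Let $A$ be a
bounded Borel set with $|A|>0$. Let $\nu_j$ be the joint law of the points in
$A$, listed in random order, and of $\sX\setminus A$, restricted to the event
$\sX(A)=j$. Comparing $\sC$ and $\sM$ on $\{x\in A,\ \xi(A)=j\}$ shows that
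$\nu_{j+1}$ is equivalent to the product of Lebesgue measure on $A$ with
$\nu_j$. By induction, the conditional law of $\sX\cap A$ given
$\sX\setminus A$ is a.s.\ equivalent to the law of a unit Poisson process on
$A$. In particular, a tolerant process is not number rigid.

As did Kakutani \cite{Kak}, we detect equivalence by \dfn{Hellinger
integrals}. For finite measures $\nu,\nu'$ and $0<p<1$, put
\[
 H_p(\nu,\nu'):=\int u^p(1-u)^{1-p}\,d(\nu+\nu'),
 \qquad u:=\frac{d\nu}{d(\nu+\nu')}.
\]
By Jensen's inequality, $H_p$ does not decrease when the same map or Markov
kernel is applied to both measures. If all four measures below have mass at
most $t$, then H\"older's inequality gives $H_p(\nu,\nu')\le t$ and, in terms
of the variation norm,
\begin{equation}\label{e.holder}
 |H_p(\nu,\nu')-H_p(\tilde\nu,\tilde\nu')|
 \le t^{1-p}\|\nu-\tilde\nu\|^p+t^p\|\nu'-\tilde\nu'\|^{1-p}.
\end{equation}

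Now let $F$ be countable and $Q$ be a trace-class positive contraction on
$\ell^2(F)$. Its determinantal measure $\bP^Q$ is the law of a finite random
set $\sY\subseteq F$. The discrete versions of our two measures are
\[
 \sC^Q(y,\xi):=\one\{y\notin\xi\}\,\bP^Q(\xi\cup\{y\}),\qquad
 \sM^Q(y,\xi):=Q(y,y)\,\bP^Q(\xi).
\]
For $D\subseteq F$, let $G_p(Q,D)$ be the Hellinger integral $H_p$ of their
restrictions to $\{y\in D\}$. Both restrictions have mass $\tr Q_D$. The
quantity $G_p(Q,D)$ is additive in $D$. If $D\subseteq F'\subseteq F$, then
$G_p(Q,D)\le G_p(Q_{F'},D)$, as we see by mapping $\xi$ to $\xi\cap F'$.

To pass between the two settings, partition $\R^d$ into the half-open dyadic
cubes of side $2^{-m}$, called \dfn{cells}. Choose an orthonormal basis of
$L^2$ of one cell whose first vector is constant, and translate it to all
other cells. The result is the \dfn{level-$m$ basis} $\langle w_y\rangle$ of
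$L^2(\R^d)$. If $V$ is a union of cells, then $F(V)$ denotes the set of
indices of the basis vectors supported in $V$. A \dfn{block} is a finite
union of integer translates of $U:=[0,1)^d$.

\begin{theorem}[Goldman's transference principle \cite{Goldman}; see
\cite{L:ICM} and the proof of Theorem 1.1 in \cite{L:tail}]\label{t.transfer}
Let $V$ be a block and $Q$ be the matrix of $K^f_V$ in the level-$m$ basis.
As $J$ ranges over the cells in $V$, the joint law of the counts $\sX(J)$
under $\bP^f$ equals that of the counts $|\sY\cap F(J)|$ under $\bP^Q$.
\end{theorem}

For blocks $\Lambda\subseteq V$ and an operator $K$ on $L^2(V)$ with
level-$m$ matrix $Q$, write $G_{p,m}(K,\Lambda):=G_p(Q,F(\Lambda))$. Define
\[
 h_{p,m}(f):=\inf_{V\supseteq U}G_{p,m}(K^f_V,U),\qquad
 h_p(f):=\liminf_{m\to\infty}h_{p,m}(f).
\]
These numbers lie in $[0,\rho(f)]$. The infimum is a decreasing limit, so
additivity and translation invariance give, for every block $\Lambda$,
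\begin{equation}\label{e.block}
 |\Lambda|\,h_{p,m}(f)=\inf_{V\supseteq\Lambda}G_{p,m}(K^f_V,\Lambda).
\end{equation}

\begin{proposition}\label{p.criterion}
For every symbol $f$ and $0<p<1$, we have
$\rho(f)H_p(\bP^f_0,\bP^f)\ge h_p(f)$. If
\[
 \limsup_{p\downarrow0}h_p(f)=\limsup_{p\uparrow1}h_p(f)=\rho(f),
\]
then $\bP^f$ is tolerant.
\end{proposition}

\begin{proof}
Restrict $\sC$ and $\sM$ to $U\times\cN$, where both have mass $\rho(f)$. Let
$\mathscr G_m$ be the $\sigma$-field generated by the level-$m$ cell of $x$
and the counts of $\xi$ in the level-$m$ cells of $V_m:=[-m,m)^d$. These
$\sigma$-fields increase to the Borel $\sigma$-field. An atom of
$\mathscr G_m$ is specified by a cell $J_0$ and counts $k_J$. Its masses
under $\sC$ and $\sM$ are, respectively,
\[
 (k_{J_0}+1)\,\bP^f\bigl[\sX(J)=k_J+\one\{J=J_0\}\text{ for all }J\bigr],
 \qquad
 \bE[\sX(J_0)]\,\bP^f\bigl[\sX(J)=k_J\text{ for all }J\bigr].
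\]
The same formulas hold in the discrete setting. Hence
Theorem~\ref{t.transfer} shows that the restrictions of $\sC$ and $\sM$ to
$\mathscr G_m$ are images, under a single map, of $\sC^Q$ and $\sM^Q$ on
$\{y\in F(U)\}$, where $Q$ is the matrix of $K^f_{V_m}$. Their Hellinger
integral is therefore at least $h_{p,m}(f)$.

The martingale convergence theorem for $u:=d\sC/d(\sC+\sM)$ now gives
$H_p(\sC,\sM)\ge h_p(f)$. By stationarity, the left side is
$\rho(f)H_p(\bP^f_0,\bP^f)$. It tends to $\sM[u>0]$ as $p\downarrow0$ and to
$\sC[u<1]$ as $p\uparrow1$. If both limits equal $\rho(f)$, then $0<u<1$
almost everywhere, so $\sC$ and $\sM$ are equivalent on $U\times\cN$. By
stationarity, they are equivalent on $\R^d\times\cN$.
\end{proof}

\section{Conditional Odds: The Discrete Case}\label{s.discrete}

The estimates in this section depend only on operator norms and operator
inequalities. They will therefore hold uniformly in the level $m$.

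Let $Q$ be a positive trace-class operator on $\ell^2(F)$ with $\|Q\|<1$. Put
$b:=(1-\|Q\|)^{-1}$ and $L:=Q(I-Q)^{-1}$, so that $\|L\|=b-1$ and $L\le bQ$.
For finite $\xi\subseteq F$, we have
\begin{equation}\label{e.L}
 \bP^Q(\xi)=\det(I-Q)\det L_\xi.
\end{equation}
This is in \cite[Section 2]{L:ICM} for finite $F$, and it extends by
compressing $Q$ to finite sets that exhaust $F$. Define
\[
 c_L(y,\xi):=\min\bigl\{(Lu,u)\st u-\delta_y\in\ell^2(\xi)\bigr\}.
\]
This is increasing and homogeneous in $L$, decreasing in $\xi$, and zero for
$y\in\xi$. If $L=T^*T$ and $\Pi_\xi$ is the orthogonal projection onto the
orthocomplement of $T\ell^2(\xi)$, then
$c_L(y,\xi)=\|\Pi_\xi T\delta_y\|^2$. By \eqref{e.L} and the
base-times-height formula for Gram determinants,
\begin{equation}\label{e.odds}
 \sC^Q(y,\xi)=c_L(y,\xi)\,\bP^Q(\xi).
\end{equation}
Consequently $\bE\,c_L(y,\sY)=Q(y,y)$ and
\begin{equation}\label{e.G}
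 G_p(Q,D)=\sum_{y\in D}Q(y,y)^{1-p}\,\bE\bigl[c_L(y,\sY)^p\bigr].
\end{equation}
If $\xi\subseteq\xi'$, then $\Pi_\xi-\Pi_{\xi'}$ is a projection of rank at
most $|\xi'\setminus\xi|$, whence
\begin{equation}\label{e.rank}
 \sum_{y\in D}\bigl(c_L(y,\xi)-c_L(y,\xi')\bigr)
 \le(b-1)\,|\xi'\setminus\xi|.
\end{equation}

\begin{lemma}\label{l.cont}
Let $K_n$ and $K$ be positive trace-class operators on a Hilbert space, with
$\|K\|<1$ and $\|K_n-K\|_1\to0$. Let $Q_n$ and $Q$ be their matrices in an
orthonormal basis. Then $G_p(Q_n,D)\to G_p(Q,D)$ uniformly over all bases and
all $D$.
\end{lemma}

\begin{proof}
The operators $L_n:=K_n(I-K_n)^{-1}$ converge to $L:=K(I-K)^{-1}$ in trace
norm, and $\det(I-K_n)\to\det(I-K)$. For each $k$, the exterior power
$\bigwedge^kL_n$ converges to $\bigwedge^kL$ in trace norm, and its trace is
at most $(\tr L_n)^k/k!$. Therefore
\[
 \sum_{k\ge0}(1+k)\,\Bigl\|\det(I-K_n)\bigwedge\nolimits^kL_n
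 -\det(I-K)\bigwedge\nolimits^kL\Bigr\|_1\to0.
\]
By \eqref{e.L}, the probabilities of $k$-element sets are the diagonal
entries of these operators. Hence the displayed sum, which does not involve
the basis, bounds $\sum_\xi(1+|\xi|)\,|\bP^{Q_n}(\xi)-\bP^Q(\xi)|$. Also
$\sum_y|Q_n(y,y)-Q(y,y)|\le\|K_n-K\|_1$. Thus $\sC^{Q_n}\to\sC^Q$ and
$\sM^{Q_n}\to\sM^Q$ uniformly in variation norm, and \eqref{e.holder}
applies.
\end{proof}

We next compare conditioning on all of $F$ with conditioning on a subset $D$.
Put $D':=F\setminus D$ and write
\[
 Q=\begin{pmatrix}Q_D&R\\R^*&Q_{D'}\end{pmatrix},\qquad
 Q^+:=Q_D+R(I-Q_{D'})^{-1}R^*,\qquad
 L^D:=Q_D(I-Q_D)^{-1}.
\]
The Schur complement formula for $(I-Q)^{-1}=I+L$ gives
\begin{equation}\label{e.schur}
 L_D=Q^+(I-Q^+)^{-1}\ge L^D,
\end{equation}
where we used that $t\mapsto t/(1-t)$ is operator monotone. For $y\in D$,
consider the three random variables
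\[
 c(y):=c_L(y,\sY),\qquad c'(y):=c_{L^D}(y,\sY\cap D),\qquad
 c^+(y):=c_{L_D}(y,\sY\cap D).
\]
Both $c(y)$ and $c'(y)$ are at most $c^+(y)$. Summing \eqref{e.odds} over
$\xi\cap D'$ shows that
\begin{equation}\label{e.mart}
 \bE\bigl[c(y)\bigm|\sY\cap D\bigr]=c'(y).
\end{equation}
The upper bound $c^+$ is that of Georgii and Yoo \cite{GY}. It amounts to
making $D'$ empty. In Lemma~\ref{l.weak} we also use the opposite extreme, in
which $D'$ is full, as Lyons and Steif \cite{LS} did on $\Z^d$.

\begin{lemma}\label{l.boundary}
We have
$G_p(Q,D)\ge G_p(Q_D,D)-\bigl(b^2\|R\|_2^2\bigr)^p(\tr Q_D)^{1-p}$.
\end{lemma}

\begin{proof}
Ordered positive contractions give stochastically ordered determinantal
measures \cite{L:det,BBL}. Since $Q_D\le Q^+$, we may therefore couple $\sY$
with $\sY^+\sim\bP^{Q^+}$ so that $\sY\cap D\subseteq\sY^+$. By
\eqref{e.schur}, we have $\bE\,c_{L_D}(y,\sY^+)=Q^+(y,y)$. Thus
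\eqref{e.rank} gives
\[
 \sum_{y\in D}\bE\,c^+(y)\le\tr Q^++(b-1)\tr(Q^+-Q_D)
 =\tr Q_D+b\tr(Q^+-Q_D).
\]
Since $\tr(Q^+-Q_D)\le b\|R\|_2^2$, it follows that
$\sum_{y\in D}\bE[c^+(y)-c(y)]\le b^2\|R\|_2^2$. Now
$c'(y)^p-c(y)^p\le(c^+(y)-c(y))^p$, so \eqref{e.G} and H\"older's inequality
finish the proof.
\end{proof}

In the next lemma, the loss does not depend on $b$, and it is of fourth order
in $R$.

\begin{lemma}\label{l.weak}
Let $0\le\gamma\le1/4$. Suppose that for all $u\in\ell^2(D)$ and
$v\in\ell^2(D')$,
\begin{equation}\label{e.weak}
 |(Rv,u)|^2\le\gamma\,\bigl(Q_D(I-Q_D)u,u\bigr)\,
 \bigl(Q_{D'}(I-Q_{D'})v,v\bigr).
\end{equation}
Then $G_p(Q,D)\ge(1-\gamma^2)\,G_p(Q_D,D)$.
\end{lemma}

\begin{proof}
Put $N:=Q_D(I-Q_D)$. Take $v:=(I-Q_{D'})^{-1}R^*u$ in \eqref{e.weak} and use
$Q_{D'}(I-Q_{D'})\le I-Q_{D'}$. The result is $Q^+\le Q_D+\gamma N$. Using
instead $Q_{D'}(I-Q_{D'})\le Q_{D'}$, we get for all $u$ and $v$ that
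\[
 \gamma(Nu,u)+2\operatorname{Re}(Rv,u)+(Q_{D'}v,v)\ge0.
\]
This says that $Q\ge(Q_D-\gamma N)\oplus0$.

For $0\le q<1$, put $q_\pm:=q\pm\gamma q(1-q)$. Then
\[
 \frac{q_\pm}{1-q_\pm}=\frac q{1-q}\Bigl(1\pm\frac\gamma{1\mp\gamma q}\Bigr).
\]
Operator monotonicity and \eqref{e.schur} therefore give
$L_D\le(1-\gamma)^{-1}L^D$ and $L\ge(1-\gamma)L^D\oplus0$. Hence for
$y\in D$,
\[
 (1-\gamma)\,c'(y)\le c(y)\le(1-\gamma)^{-1}c'(y).
\]
Write $c(y)=c'(y)(1+Z)$, with $Z:=0$ when $c'(y)=0$. Then
$|Z|\le4\gamma/3\le1/3$, and $\bE[Z\mid\sY\cap D]=0$ by \eqref{e.mart}.
Taylor's theorem gives $(1+Z)^p\ge1+pZ-Z^2/2\ge1+pZ-\gamma^2$. Thus
$\bE[c(y)^p]\ge(1-\gamma^2)\bE[c'(y)^p]$, and \eqref{e.G} gives the result.
\end{proof}

\section{Perturbing the Symbol}\label{s.perturb}

For a symbol $f$ and a block $\Lambda$, put
\[
 \eta(f,\Lambda):=\frac1{|\Lambda|}\int_\Lambda\int_{\R^d\setminus\Lambda}
 |K^f(x,x')|^2\,dx'\,dx=\int f^2-\frac{\|K^f_\Lambda\|_2^2}{|\Lambda|}.
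\]
By dominated convergence, $\eta(f,[0,\ell)^d)\to0$ as $\ell\to\infty$. If $f$
is strict, then \eqref{e.block} and Lemma~\ref{l.boundary} give, for all $m$,
\begin{equation}\label{e.local}
 0\le\frac{G_{p,m}(K^f_\Lambda,\Lambda)}{|\Lambda|}-h_{p,m}(f)
 \le\bigl(b(f)^2\eta(f,\Lambda)\bigr)^p\rho(f)^{1-p}.
\end{equation}

\begin{lemma}\label{l.basic}
Let $f$ and $f_n$ be symbols with $f_n\to f$ in $L^1$, and let $0<p<1$.
\begin{enumerate}
\item[(a)] For each $m$, we have $h_{p,m}(f)\ge\limsup_nh_{p,m}(f_n)$.
\item[(b)] If $\sup_n\sup f_n<1$ and $f$ is strict, then
$h_{p,m}(f_n)\to h_{p,m}(f)$ uniformly in $m$.
\item[(c)] For $0<s<1$ and each $m$, we have $h_{p,m}(sf)\ge s\,h_{p,m}(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting $f_n-f$ into positive and negative parts shows that
$\|K^{f_n}_V-K^f_V\|_1\le|V|\int|f_n-f|$. The compact operator $K^f_V$ has
norm less than 1, because a nonzero function and its Fourier transform cannot
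both have bounded support. Lemma~\ref{l.cont} thus shows that $h_{p,m}$ is an
infimum of continuous functions of the symbol, which proves (a). For (b),
apply Lemma~\ref{l.cont} and \eqref{e.local} to a large cube $\Lambda$, noting
that $\eta(f_n,\Lambda)\to\eta(f,\Lambda)$. For (c), observe that $\sC^{sQ}$
and $\sM^{sQ}$ arise from $s\sC^Q$ and $s\sM^Q$ by retaining each point of
$\xi$ independently with probability $s$.
\end{proof}

Strict symbols satisfy the criterion of Proposition~\ref{p.criterion}.

\begin{lemma}\label{l.strict}
Let $f$ be strict. Then $h_{p,m}(f)\ge b(f)^{p-1}\rho(f)$ for all $p$ and
$m$. Also, $h_p(f)\to\rho(f)$ both as $p\uparrow1$ and as $p\downarrow0$.
\end{lemma}

\begin{proof}
Write $b:=b(f)$ and $\rho:=\rho(f)$, and let $Q$ be the level-$m$ matrix of
$K^f_V$. Since $c_L(y,\xi)\le bQ(y,y)$, we have
$Q(y,y)^{1-p}c_L(y,\xi)^p\ge b^{p-1}c_L(y,\xi)$. This proves the first claim,
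and with it the limit as $p\uparrow1$.

Fix $0<\eps<1$ and a cube $A=[0,\ell)^d$ with integer $\ell$ such that
$\rho|A|\ge(4+2b)/\eps$. Let $V\supseteq A$ and put
$\sigma(\xi):=\sum_{y\in F(A)}c_L(y,\xi)$. If $\sigma(\sY)\le1$, then
$\sigma(\sY\setminus\{y\})\le b$ for every $y\in\sY$, by \eqref{e.rank}.
Hence \eqref{e.odds} gives
\[
 \bE\bigl[|\sY\cap F(A)|\st\sigma(\sY)\le1\bigr]
 \le\bE\bigl[\sigma(\sY)\st\sigma(\sY)\le b\bigr]\le b.
\]
The count $|\sY\cap F(A)|$ has mean $\rho|A|$ and variance at most $\rho|A|$.
So it is less than $\rho|A|/2$ with probability at most $4/(\rho|A|)$.
Therefore
\begin{equation}\label{e.sigma}
 \bP^Q[\sigma(\sY)\le1]\le\frac{4+2b}{\rho|A|}\le\eps.
\end{equation}

We now spread this bound over $A$ by analyticity. Put
$\phi_x(\theta):=f(\theta)^{1/2}e^{-2\pi ix\cdot\theta}$, and define
$T_0\colon L^2(V)\to L^2(\R^d)$ by $T_0u:=\int_Vu(x)\phi_x\,dx$. Then
$K^f_V=T_0^*T_0$, so $L$ is the matrix of $T_0^*(I-T_0T_0^*)^{-1}T_0$. It
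follows that
\[
 c_L(y,\sY)=\|BT_0w_y\|^2,\qquad B:=\Pi_\sY(I-T_0T_0^*)^{-1/2},
 \qquad\|B\|^2\le b.
\]
Put $g_B(x):=\|B\phi_x\|^2$. By Parseval's identity,
$\sigma(\sY)=\int_Ag_B$.

As $B$ ranges over all operators with $\|B\|^2\le b$, the functions $g_B$
extend to entire functions $z\mapsto(B\phi_z,B\phi_{\bar z})$ on
$\mathbb C^d$ that are locally uniformly bounded. A nonzero entire function
vanishes on a null subset of $\R^d$. By Montel's theorem, there is thus a
$\delta>0$, depending only on $f$, $A$, and $\eps$, such that
\begin{equation}\label{e.montel}
 \int_Ag_B\ge1\quad\Longrightarrow\quad
 \bigl|\{x\in A\st g_B(x)\le2\delta\}\bigr|\le\eps|A|.
\end{equation}

Let $w_y$ be the constant basis vector of a cell $J\subseteq A$. Then
$|J|^{-1/2}T_0w_y$ is the average of $\phi_x$ over $J$. The map
$x\mapsto\phi_x$ is uniformly continuous, and $\|\phi_x\|^2=\rho$. So for all
large $m$, independently of $V$ and $\sY$, we have
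$Q(y,y)\ge(1-\eps)\rho|J|$, and we have $c_L(y,\sY)\ge\delta|J|$ whenever
$g_B>2\delta$ somewhere in $J$. Keep only these indices $y$ in \eqref{e.G},
and use \eqref{e.sigma} and \eqref{e.montel}, to get
\[
 G_{p,m}(K^f_V,A)\ge(1-\eps)^3\delta^p\rho^{1-p}|A|.
\]
By \eqref{e.block}, we obtain $h_p(f)\ge(1-\eps)^3\delta^p\rho^{1-p}$. Let
$p\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

The following is the step that we shall iterate.

\begin{proposition}\label{p.step}
Let $f$ be strict and $0<\alpha\le1/2$. For integers $n\ge1$, define
\[
 f^{[n]}(\theta):=f(\theta)+\alpha f(\theta)\bigl(1-f(\theta)\bigr)
 \cos(2\pi n\theta_1).
\]
Then $f^{[n]}$ is a strict symbol with the same zero set as $f$, and for each
$0<p<1$,
\[
 \liminf_{n\to\infty}\ \inf_m\
 \bigl[h_{p,m}(f^{[n]})-(1-\alpha^4)\,h_{p,m}(f)\bigr]\ge0.
\]
\end{proposition}

\begin{proof}
Put $\omega:=f(1-f)$. For $|t|\le1$, the function $g_t:=f+\alpha t\omega$
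satisfies $g_t=f\,(1+\alpha t(1-f))$ and $1-g_t=(1-f)(1-\alpha tf)$. Of the
two factors that contain $t$, one is at least 1 and the other is at least
$1/2$. Hence
\begin{equation}\label{e.gt}
 g_t\ge f/2,\qquad 1-g_t\ge(1-f)/2,\qquad g_t(1-g_t)\ge\omega/2.
\end{equation}
This proves the first assertion and shows that $b(f^{[n]})\le2b(f)$.

Fix an integer $\ell\ge2$ and put $A:=[0,\ell)^d$. For $n\ge\ell$, let
$\Lambda_n$ be the union of the disjoint cubes $A+jne_1$, $1\le j\le\ell$.
Translation identifies $L^2(\Lambda_n)$ with $L^2(A)\otimes\mathbb C^\ell$,
and it respects the basis at every level. Let $\Gamma$ be the $\ell\times\ell$
matrix with entries $1/2$ next to the diagonal and 0 elsewhere. By the
Riemann--Lebesgue lemma, the kernel of $K^{f^{[n]}}_{\Lambda_n}$ converges
uniformly to that of
\[
 \widetilde K:=K^f_A\otimes I+\alpha K^\omega_A\otimes\Gamma.
\]
The operators are positive and their traces converge to $\tr\widetilde K$, so
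the convergence holds in trace norm \cite[Theorem 2.19]{Simon}. Since
$\|\Gamma\|\le1$, diagonalizing $\Gamma$ exhibits $\widetilde K$ as a direct
sum of operators $K^{g_t}_A$. In particular, $\|\widetilde K\|<1$.

Let $\widetilde Q$ be the level-$m$ matrix of $\widetilde K$, and let $D_j$
index the $j$th copy of $A$. We check \eqref{e.weak} for $D=D_j$ with
$\gamma=\alpha^2$. Since $(K_A)^2\le(K^2)_A$ for self-adjoint $K$, every
symbol $g$ satisfies $K^g_A(I-K^g_A)\ge K^{g(1-g)}_A$. Apply this to $g=f$ on
the $j$th copy. On the other copies, diagonalize the corresponding
compression of $\Gamma$ and apply it to the symbols $g_t$, using
\eqref{e.gt}. If $v$ has components $v_i$, $i\ne j$, then we get
\[
 \bigl(\widetilde Q_D(I-\widetilde Q_D)u,u\bigr)\ge(K^\omega_Au,u),\qquad
 \bigl(\widetilde Q_{D'}(I-\widetilde Q_{D'})v,v\bigr)
 \ge\frac12\sum_{i\ne j}(K^\omega_Av_i,v_i).
\]
On the other hand, with $v_0:=v_{\ell+1}:=0$, the Cauchy--Schwarz inequality
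gives
\[
 |(Rv,u)|^2=\frac{\alpha^2}4\bigl|(K^\omega_A(v_{j-1}+v_{j+1}),u)\bigr|^2
 \le\frac{\alpha^2}2\,(K^\omega_Au,u)\sum_{i\ne j}(K^\omega_Av_i,v_i).
\]
Thus \eqref{e.weak} holds. By Lemma~\ref{l.weak} and \eqref{e.block},
\[
 G_p(\widetilde Q,D_j)\ge(1-\alpha^4)\,G_{p,m}(K^f_A,A)
 \ge(1-\alpha^4)\,|A|\,h_{p,m}(f).
\]
Summing over $j$ and using Lemma~\ref{l.cont}, we obtain, as $n\to\infty$ and
uniformly in $m$,
\begin{equation}\label{e.layers}
 \frac{G_{p,m}\bigl(K^{f^{[n]}}_{\Lambda_n},\Lambda_n\bigr)}{|\Lambda_n|}
 \ge(1-\alpha^4)\,h_{p,m}(f)-o(1).
\end{equation}

It remains to account for the points outside $\Lambda_n$. We have
$\rho(f^{[n]})\to\rho(f)$ and
\[
 \int(f^{[n]})^2\to\int f^2+\frac{\alpha^2}2\int\omega^2,\qquad
 \|\widetilde K\|_2^2=\ell\,\|K^f_A\|_2^2
 +\frac{\alpha^2}2(\ell-1)\|K^\omega_A\|_2^2.
\]
Therefore
\[
 \limsup_{n\to\infty}\eta(f^{[n]},\Lambda_n)\le\eta_\ell:=
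 \eta(f,A)+\frac{\alpha^2}2\Bigl(\eta(\omega,A)+\frac1\ell\int\omega^2\Bigr).
\]
By \eqref{e.local} and \eqref{e.layers}, the lower limit in the statement is
at least $-\bigl(4b(f)^2\eta_\ell\bigr)^p\rho(f)^{1-p}$. Finally,
$\eta_\ell\to0$ as $\ell\to\infty$.
\end{proof}

\section{Tolerant Projections: Passage to the Limit}\label{s.limit}

We first show that a strict symbol can be replaced by an indicator at
arbitrarily small cost.

\begin{proposition}\label{p.indicator}
Let $f$ be strict, $\mathcal P\subset(0,1)$ be finite, and $0<\eps<\rho(f)$.
Then there is a Borel set $S\subseteq\{f>0\}$ such that
$\bigl||S|-\rho(f)\bigr|\le\eps$ and $h_{p,m}(\one_S)\ge h_{p,m}(f)-\eps$ for
all $p\in\mathcal P$ and all $m$.
\end{proposition}

\begin{proof}
Put $\delta:=\eps/2$, choose an integer $k_0\ge\max\{4,\rho(f)/\delta\}$, and
let $\alpha_k:=(k+k_0)^{-1/2}$. Starting with $f_0:=f$, define
\[
 f_k:=f_{k-1}+\alpha_kf_{k-1}(1-f_{k-1})\cos(2\pi n_k\theta_1).
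\]
By Proposition~\ref{p.step} and the Riemann--Lebesgue lemma, we may take
$n_k$ so large that
\begin{align}
 h_{p,m}(f_k)&\ge(1-\alpha_k^4)\,h_{p,m}(f_{k-1})-\delta2^{-k}
 &&\text{for all $p\in\mathcal P$ and all $m$},\label{e.one}\\
 \Bigl|\int(f_k-f_{k-1})\,g\Bigr|&\le\delta2^{-k}
 &&\text{for }g\in\{1,f_0,\dots,f_{k-1}\},\label{e.two}\\
 \int(f_k-f_{k-1})^2&\ge\frac{\alpha_k^2}4\int f_{k-1}^2(1-f_{k-1})^2.
 \label{e.three}
\end{align}
Put $a_k:=\int f_k^2-2\delta2^{-k}$. For $l>k$, \eqref{e.two} gives
\begin{equation}\label{e.cauchy}
 \int(f_l-f_k)^2=\int f_l^2-\int f_k^2-2\int(f_l-f_k)f_k\le a_l-a_k.
\end{equation}
The sequence $\langle a_k\rangle$ is thus increasing, and it is bounded
because $f_k\le\one_{\{f>0\}}$. Hence $f_k$ converges in $L^2$, and so in
$L^1$, to some $f_\infty$. Also $\sum_k\int(f_k-f_{k-1})^2<\infty$. Since
$\sum\alpha_k^2=\infty$, \eqref{e.three} forces $f_\infty(1-f_\infty)=0$ a.e.
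That is, $f_\infty=\one_S$ a.e.\ for some $S\subseteq\{f>0\}$. By
\eqref{e.two}, $\bigl||S|-\rho(f)\bigr|\le\delta$.

Finally, $\sum_{j>k}\alpha_j^4\le1/(k+k_0)$. Iterating \eqref{e.one} and
applying Lemma~\ref{l.basic}(a), we get for all $k\ge0$, all
$p\in\mathcal P$, and all $m$ that
\begin{equation}\label{e.limit}
 h_{p,m}(\one_S)\ge\Bigl(1-\frac1{k+k_0}\Bigr)h_{p,m}(f_k)-\delta2^{-k}.
\end{equation}
The case $k=0$ is the desired inequality.
\end{proof}

\begin{theorem}\label{t.main}
Let $d\ge1$ and let $S_0\subset\R^d$ be a bounded Borel set of positive
measure. For all $0<s<1$ and $\eps>0$, there is a compact set
$S\subseteq S_0$ of positive measure with $\bigl||S|-s|S_0|\bigr|\le\eps$
such that $\bP^S$ is tolerant. In particular, $\bP^S$ is insertion and
deletion tolerant and is not number rigid. Moreover, $S$ can be chosen so
that
\[
 \sup_{\mathcal A}\bigl|\bP^S_0(\mathcal A)-\bP^S(\mathcal A)\bigr|
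 \le\sqrt s+\eps.
\]
\end{theorem}

\begin{proof}
Put $f_0:=s\one_{S_0}$ and fix $0<\delta<\min\{\eps,\rho(f_0)\}$. We
construct strict symbols $f_j=s_j\one_{S_j}$, where $s_j\to1$, the sets $S_j$
decrease, and $S_j$ is compact for $j\ge1$.

Given $f_j$, use Lemma~\ref{l.strict} to choose $p_j<2^{-j}$ and
$p_j'>1-2^{-j}$ in $(0,1)$ such that
\begin{equation}\label{e.pj}
 h_p(f_j)\ge\rho(f_j)-2^{-j}\qquad\text{for }p\in\{p_j,p_j'\}.
\end{equation}
Let $\mathcal P_j:=\{1/2,p_0,p_0',\dots,p_j,p_j'\}$. We make three changes to
$f_j$. First, replace it by an indicator $\one_{S'}$ with $S'\subseteq S_j$,
by Proposition~\ref{p.indicator}. Second, multiply by a number
$s_{j+1}\in(1-2^{-j},1)$ close to 1, using Lemma~\ref{l.basic}(c). Third,
replace $S'$ by a compact subset $S_{j+1}$ of nearly the same measure, using
Lemma~\ref{l.basic}(b). Each change can be made at arbitrarily small cost, so
we can arrange that for all $p\in\mathcal P_j$ and all $m$,
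\[
 |\rho(f_{j+1})-\rho(f_j)|\le\delta2^{-j-1},\qquad
 h_{p,m}(f_{j+1})\ge h_{p,m}(f_j)-\delta2^{-j-1}.
\]

Let $S:=\bigcap_{j\ge1}S_j$. Then $S$ is compact, $f_j\to\one_S$ in $L^1$,
and $\bigl||S|-\rho(f_0)\bigr|\le\delta$. Apply Lemma~\ref{l.basic}(a) and
then let $m\to\infty$ to get
\begin{equation}\label{e.final}
 h_p(\one_S)\ge h_p(f_j)-\delta2^{-j}\qquad(p\in\mathcal P_j).
\end{equation}
Together with \eqref{e.pj}, this shows that $h_{p_j}(\one_S)$ and
$h_{p_j'}(\one_S)$ both tend to $|S|$. By Proposition~\ref{p.criterion},
$\bP^S$ is tolerant.

For the last assertion, take $j=0$ and $p=1/2$ in \eqref{e.final}. By
Proposition~\ref{p.criterion} and Lemma~\ref{l.strict},
\[
 H_{1/2}(\bP^S_0,\bP^S)\ge
 \frac{\sqrt{1-s}\,\rho(f_0)-\delta}{\rho(f_0)+\delta}.
\]
The supremum in the statement is at most
$\bigl(1-H_{1/2}(\bP^S_0,\bP^S)^2\bigr)^{1/2}$ by the Cauchy--Schwarz
inequality. It therefore suffices to take $\delta$ small.
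\end{proof}

For instance, let $S_0$ be a closed interval and $s$ be near 1. The theorem
then gives the modification of the sine process mentioned at the start. When
$s$ is near 0, it gives a hyperuniform determinantal process that is nearly
indistinguishable from its reduced Palm measure.

On $\Z^d$, symbols are functions on the torus $\mathbb T^d:=\R^d/\Z^d$, and
the same formula defines $K^f$.

\begin{theorem}\label{t.lattice}
Let $d\ge1$ and $\eps>0$, and let $S_0\subseteq\mathbb T^d$ be Borel. There
is a Borel set $S\subset\mathbb T^d$ with $|S\mathbin\triangle S_0|<\eps$
such that the determinantal process $\bP^S$ on $\Z^d$ satisfies
\[
 0<\bP^S\bigl[0\in\sX\bigm|\sX\setminus\{0\}\bigr]<1\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Use the standard basis of $\ell^2(\Z^d)$ and drop the index $m$. Blocks are
now finite sets, $U=\{0\}$, and cubes are intersected with $\Z^d$. The proofs
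of \eqref{e.local}, of Proposition~\ref{p.step}, and of the first claim of
Lemma~\ref{l.strict} are unchanged. Lemma~\ref{l.basic}(a) holds because on a
finite set, $\bP^Q$ depends continuously on $Q$. If $f$ is bounded away from
0 and 1, then $L\ge(\inf f)I$, so $c_L(0,\xi)\ge\inf f$ whenever
$0\notin\xi$. With $\rho:=\rho(f)$, we deduce that
\[
 \lim_{p\uparrow1}h_p(f)=\rho,\qquad
 \liminf_{p\downarrow0}h_p(f)\ge\rho(1-\rho).
\]

Run the construction of Proposition~\ref{p.indicator} from
$f_0:=t+(1-2t)\one_{S_0}$, with $0<\delta<t<1/2$. By \eqref{e.gt}, each $f_k$
is bounded away from 0 and 1. After defining $f_k$, $k\ge1$, add to
$\mathcal P$ numbers $p_k<1/k$ and $p_k'>1-1/k$ such that
\[
 h_{p_k}(f_k)\ge\rho(f_k)\bigl(1-\rho(f_k)\bigr)-1/k,\qquad
 h_{p_k'}(f_k)\ge\rho(f_k)-1/k.
\]
The set $\mathcal P$ is still finite at each step, and \eqref{e.limit} holds
for every $p$ that is present after step $k$. The limiting set $S$ thus has
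$0<|S|<1$ and
\[
 \liminf_{k\to\infty}h_{p_k}(\one_S)\ge|S|(1-|S|),\qquad
 \lim_{k\to\infty}h_{p_k'}(\one_S)=|S|.
\]

Restrict $\sC$ and $\sM$ to $x=0$. The martingale argument of
Proposition~\ref{p.criterion} gives $\sC[u<1]=|S|$ and
$\sM[u>0]\ge|S|(1-|S|)$. But $u=0$ where $0\in\xi$, and
$\sM[0\notin\xi]=|S|(1-|S|)$. Hence $\sC$ is equivalent to the restriction of
$\sM$ to $\{0\notin\xi\}$. In other words, the laws of $\sX\setminus\{0\}$
given $0\in\sX$ and given $0\notin\sX$ are equivalent, which is the claimed
inequality. Lastly, \eqref{e.two} and \eqref{e.cauchy} give
$\int(\one_S-f_0)^2\le\int f_0(1-f_0)+3\delta\le4t$. So
$|S\mathbin\triangle S_0|<\eps$ when $t$ is small.
\end{proof}

We close with a consequence for completeness. By the theorem of Bufetov, Qiu,
and Shamov \cite{BQS}, the exponentials $e^{2\pi ix\cdot\theta}$, $x\in\sX$,
are $\bP^S$-a.s.\ complete in $L^2(S)$. For the sets of Theorem~\ref{t.main},
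deletion tolerance shows that a.s.\ they remain complete after any finite
number of them are removed. For the sine process, Bufetov \cite{Buf} showed
that removing two destroys completeness.

Our sets $S$ are irregular, and we obtain no rate for their hyperuniformity.
The argument does not decide whether $\bP^S$ is rigid when $S$ is a ball in
dimension $d\ge2$.

\end{document}
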